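\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Enc}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Red}{\mathfrak{R}}
\newcommand{\Expt}{\mathbb{E}}
\newcommand{\pmin}{p_{\rm min}}
\newcommand{\pmax}{p_{\rm max}}
\newcommand{\bi}[1]{\left[{#1}\right)}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Redundancy--Delay Bounds in Lossless Source Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shayevitz, Meron, Feder and Zamir showed that the least redundancy of a lossless code with decoding delay $d$ is exponentially small in $d$. They bounded the exponent from below by the R\'enyi entropy of order $2$ of the memoryless source, and from above, for almost all sources, by $8\log(|\X|/\pmin)$. Here $\X$ is the alphabet and $\pmin$ is the smallest symbol probability. Short, self-contained proofs of both bounds are given. The first rests on a greedy packing of intervals, and the second on the observation that a good code with small delay produces a good rational approximation of the source. Both bounds improve in the process: the exponent is at least $\log(1/\pmin)$, and for almost all sources at most $4\log(1/\pmin)$. One further paragraph extends the latter bound to every non-dyadic source.
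\end{abstract}

\section{Introduction}
A lossless code can approach the entropy of a memoryless source if its decoder is allowed to wait. Suppose that the wait is limited, so that each source symbol must be recoverable once $d$ further symbols have entered the encoder. Let $\Red(P,d)$ be the least redundancy per symbol that is then possible for a source $P$. For block and phrase codes, the redundancy typically falls only polynomially with the block or phrase length \cite{Szp,BDS}. Shayevitz, Meron, Feder and Zamir \cite{SMFZ} discovered that general sequential codes do far better. Writing $\underline{E}(P)$ and $\overline{E}(P)$ for the lower and upper limits of $-\frac1d\log\Red(P,d)$, their main result \cite[Theorems 3 and 4]{SMFZ} is
\begin{align}
\underline{E}(P)&\geq H_2(P) &&\text{for all }P,\label{eq:old1}\\
\overline{E}(P)&\leq 8\log(|\X|/\pmin) &&\text{for almost all }P,\label{eq:old2}
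\end{align}
where $H_2$ is the R\'enyi entropy of order $2$.

Their proof of (\ref{eq:old1}) estimates the delay tail of a mismatched arithmetic encoder, adds two fictitious symbols at carefully chosen positions, randomizes the order of a product alphabet, and solves an optimization over types. Their proof of (\ref{eq:old2}) studies numbers with long runs in their binary expansions, takes two rounds of difference sets of their logarithms, and matches type classes under a regularity condition on the source.

In this paper we replace these arguments by two elementary ones. For (\ref{eq:old1}), we build a deterministic arithmetic code that has no redundancy, and that falls behind only while the source emits its rarest symbol almost exclusively. Padding the input on those occasions enforces the delay constraint. For (\ref{eq:old2}), we show that an encoder with small redundancy must approximate $P$ by fractions whose denominator is $O(\pmin^{-d})$. By the Borel--Cantelli lemma, almost no source can be approximated too well. The outcome is
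\begin{equation}\label{eq:new}
\log\frac1{\pmin}\leq\underline{E}(P)\leq\overline{E}(P)\leq\frac{2|\X|}{|\X|-1}\log\frac1{\pmin},
\end{equation}
with the first inequality holding for all sources with $\pmin>0$, and the last for almost all sources. This implies (\ref{eq:old1}) and (\ref{eq:old2}); symbols of probability zero are treated in the Appendix. The only tools needed are the Gibbs and Pinsker inequalities and the Borel--Cantelli lemma. No result of \cite{SMFZ} is assumed.

It is asked in \cite{SMFZ} whether the exceptional set in (\ref{eq:old2}) can be reduced to the dyadic sources. As a supplement, we show that it can.

\textit{Related work.} The closest work is \cite{SMFZ} itself, and several of its ideas are kept here. The sets $U(s)$ of Section \ref{sec:prelim}, the averaging in Lemma \ref{lem:avg}, and the use of Pinsker's inequality in the converse all come from there. The endpoints of our bins are essentially the forbidden points of \cite{SZF,SMFZ}. Our padding plays the role of their fictitious symbols, and is akin to bit stuffing in arithmetic coders \cite{LR}. Our packing rule is a variant of the first-fit rule of bin packing. Diophantine approximation has been applied to the redundancy of variable-to-variable codes by Bugeaud, Drmota and Szpankowski \cite{BDS}, and to codes whose probabilities are stored with limited precision by Reznik \cite{Rez}. In the latter work the precision is prescribed, whereas here it is forced by the delay. The Borel--Cantelli step is the easy half of Khinchin's theorem on simultaneous approximation. The ingredients we believe to be new are Lemmas \ref{lem:pack} and \ref{lem:rational}, and the argument of Section \ref{sec:all}.

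\textit{Organization.} Section \ref{sec:prelim} sets up the model. Section \ref{sec:code} constructs the arithmetic code, and Section \ref{sec:lower} pads it to prove (\ref{eq:old1}). Section \ref{sec:upper}, which is independent of these two, proves (\ref{eq:old2}). Section \ref{sec:conc} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Logarithms are binary. We use $|\cdot|$ for the length of a string, the size of a finite set, and the Lebesgue measure of a subset of $[0,1)$. The relation $s\preceq t$ means that $s$ is a prefix of $t$, and two strings are \textit{comparable} if one is a prefix of the other. Intervals are nonempty, closed on the left and open on the right. A bit string $b$ names the \textit{binary interval} $\bi{b}=[0.b,\,0.b+2^{-|b|})$. Two binary intervals are nested if their names are comparable, and disjoint otherwise.

\subsection{Sources}
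The source emits i.i.d.\ symbols $X_1,X_2,\ldots$ with law $P$ on an alphabet $\X$ of size $K\geq2$. We write $X^n=X_1\cdots X_n$, and $P(s)$ for the product probability of a string $s$. The entropy is $H(P)$, and $H_2(P)=-\log\sum_xP(x)^2$. We abbreviate $p=\pmin$ and assume $p>0$, except in the Appendix. Note that $p\leq1/2$. ``Almost all'' refers to Lebesgue measure on the simplex.

\subsection{Encoders and Decoders}
An \textit{encoder} is a map $\Enc:\X^*\to\{0,1\}^*$ with $\Enc(s)\preceq\Enc(sx)$ for all $s\in\X^*$ and $x\in\X$. It is \textit{$d$-delay-constrained} if, for all $s,t\in\X^*$ and $u\in\X^d$, the relation $\Enc(su)\preceq\Enc(t)$ implies $s\preceq t$. In other words, a decoder that has received $\Enc(su)$ can be sure of $s$. In \cite{SMFZ}, encoders must also have the \textit{integrity property}: $\Enc(s)$ is the longest common prefix of the strings $\Enc(sx)$, $x\in\X$. The following routine lemma, proved in the Appendix, restates the delay constraint and allows us to ignore integrity.

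\begin{lemma}\label{lem:model}
An encoder is $d$-delay-constrained if and only if
\begin{equation}\label{eq:delay}
\bi{\Enc(su)}\cap\bi{\Enc(s'u')}=\emptyset
\end{equation}
for all distinct $s,s'$ of equal length and all $u,u'\in\X^d$. In that case there is a $d$-delay-constrained encoder $\Enc'$ with the integrity property such that $\Enc(s)\preceq\Enc'(s)\preceq\Enc(su)$ for all $s\in\X^*$ and $u\in\X^{d+1}$.
\end{lemma}

\subsection{Redundancy}
Let $\overline{\Red}^\Enc$ and $\underline{\Red}^\Enc$ be the upper and lower limits of $\frac1n\Expt|\Enc(X^n)|-H(P)$ as $n\to\infty$. They are the same for the encoders $\Enc$ and $\Enc'$ of Lemma \ref{lem:model}. Define $\Red(P,d)$ as the infimum of $\overline{\Red}^\Enc$ over $d$-delay-constrained encoders, and $\underline{E}(P),\overline{E}(P)$ as in the Introduction. Our constructions bound $\overline{\Red}^\Enc$ and our converses bound $\underline{\Red}^\Enc$, so either could be used in the definition.

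For a $d$-delay-constrained encoder, put
\begin{equation*}
U(s)=\bigcup_{u\in\X^d}\bi{\Enc(su)},\qquad \mu(s)=|U(s)|>0.
\end{equation*}
Clearly $U(sx)\subseteq U(s)\subseteq\bi{\Enc(s)}$, and by (\ref{eq:delay}) the sets $U(sx)$, $x\in\X$, are disjoint. Hence $\sum_x\mu(sx)\leq\mu(s)$, and
\begin{equation*}
Q_s(u)=\mu(su)/\mu(s),\qquad u\in\X^{d+1},
\end{equation*}
has total mass at most one. The \textit{local redundancy} at $s$ is the divergence
\begin{equation*}
r(s)=\sum_{u\in\X^{d+1}}P(u)\log\frac{P(u)}{Q_s(u)}\geq0.
\end{equation*}

\begin{lemma}\label{lem:avg}
Every $d$-delay-constrained encoder satisfies
\begin{equation*}
\underline{\Red}^\Enc\geq\frac1{d+1}\liminf_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\Expt\, r(X^k).
\end{equation*}
\end{lemma}
\begin{proof}
Let $D_k=\Expt\log(P(X^k)/\mu(X^k))$. By Gibbs' inequality, $0\leq D_0\leq D_1\leq\cdots$. Since $\Expt\,r(X^k)=D_{k+d+1}-D_k$, the sum in the statement telescopes and is at most $(d+1)D_{n+d}$. Finally, $\mu(X^{n+d})\geq2^{-|\Enc(X^{n+2d})|}$, so $D_{n+d}\leq\Expt|\Enc(X^{n+2d})|-(n+d)H(P)$.
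\end{proof}

\section{The Delay of a Packed Arithmetic Code}\label{sec:code}
Fix a symbol $a$ with $P(a)=p$, and call every other symbol a \textit{mark}. Set
\begin{equation*}
j=\left\lceil 8p^{-2}\log(1/p)\right\rceil\geq32 .
\end{equation*}
The code constructed in this section has no redundancy, and its delay is bounded when counted in marks.

\begin{theorem}\label{thm:code}
There is an encoder $\F$ with the following properties.
\begin{enumerate}[(i)]
\item $|\F(s)|\leq\log(1/P(s))$ for every $s\in\X^*$.
\item If $s,s'$ are not comparable, and each of $u,u'$ contains at least $2j$ marks, then $\bi{\F(su)}\cap\bi{\F(s'u')}=\emptyset$.
\end{enumerate}
\end{theorem}

\subsection{Proof Outline}
A \textit{phrase} is a string that contains exactly $j$ marks and ends with a mark. The phrases form a prefix-free set, so their probabilities sum to at most one. We apply arithmetic coding to phrases, but do not lay out the subintervals in a fixed order. Instead we pack each of them inside a binary subinterval of the current interval $I$. The output after the next phrase then certifies $I$. The packing succeeds because the longer phrases, which are placed later, always leave enough room for the shorter ones.

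\subsection{The Packing Lemma}
The \textit{bins} of an interval $I\subseteq[0,1)$ are the maximal binary intervals contained in $I$. They are disjoint and cover the interior of $I$. No three bins have the same length, since the middle one could then be doubled within $I$. For $0<\lambda\leq|I|$, at most $\log(|I|/\lambda)+1$ powers of two lie in $(\lambda,|I|]$, and the powers of two not exceeding $\lambda$ sum to at most $2\lambda$. Therefore
\begin{equation}\label{eq:bins}
\sum_{\text{bins }B}\min(|B|,\lambda)\leq2\lambda\left(\log\frac{|I|}{\lambda}+3\right).
\end{equation}

\begin{lemma}\label{lem:pack}
Every interval $I\subseteq[0,1)$ contains disjoint intervals $I_w$, one for each phrase $w$, such that $|I_w|=P(w)|I|$ and each $I_w$ lies inside a bin of $I$.
\end{lemma}
\begin{proof}
List the phrases in order of nondecreasing length. Place each $I_w$ at the left end of the free part of any bin that has room for it, so that the free part of a bin always stays in one piece. Suppose that $w$ is the first phrase for which no bin has room. Let $n=|w|\geq j$ and $\lambda=P(w)|I|\geq p^n|I|$. Each bin $B$ has free measure at most $\min(|B|,\lambda)$. By (\ref{eq:bins}), the total free measure is at most
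\begin{equation*}
2\lambda\left(n\log(1/p)+3\right)\leq4\lambda n\log(1/p).
\end{equation*}
On the other hand, there are $\binom{n+1}{j-1}$ phrases of length $n+2$ with the same sequence of marks as $w$. Each has probability $p^2P(w)$, and none has been placed yet. As $2\leq j-1\leq n-1$, the total free measure is at least
\begin{equation*}
\binom{n+1}{j-1}p^2\lambda\geq\binom{n+1}{2}p^2\lambda>\frac{n^2p^2\lambda}{2}\geq4\lambda n\log(1/p),
\end{equation*}
where the last step uses $n\geq j$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:code}}
Assign $[0,1)$ to the empty string, and use Lemma \ref{lem:pack} to define recursively $I(w_1\cdots w_kw)=I(w_1\cdots w_k)_w$ for phrases $w_1,\ldots,w_k,w$. Every string $s$ is uniquely of the form $w_1\cdots w_kv$, where $v$ has fewer than $j$ marks. Let $\F(s)$ name the smallest binary interval containing $I(w_1\cdots w_k)$. The intervals are nested, so $\F$ is an encoder. Property (i) holds because $2^{-|\F(s)|}\geq P(w_1\cdots w_k)\geq P(s)$.

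Since $I(w_1\cdots w_{k+1})$ lies in a bin of $I(w_1\cdots w_k)$,
\begin{equation}\label{eq:certify}
\bi{\F(w_1\cdots w_{k+1})}\subseteq I(w_1\cdots w_k).
\end{equation}
For (ii), consider the first position at which $s$ and $s'$ differ. In both $su$ and $s'u'$ it is followed by at least $2j$ marks, so the phrase containing it and the next phrase are complete. Thus the two strings begin with $w_1\cdots w_{k-1}w_kw_{k+1}$ and $w_1\cdots w_{k-1}w'_kw'_{k+1}$, where $w_k\neq w_k'$. By (\ref{eq:certify}), $\bi{\F(su)}$ and $\bi{\F(s'u')}$ lie in the disjoint intervals $I(w_1\cdots w_{k-1}w_k)$ and $I(w_1\cdots w_{k-1}w'_k)$. \qed

\section{A Lower Bound for $\underline{E}(P)$}\label{sec:lower}
To turn $\F$ into a delay-constrained encoder, we supply marks whenever the source fails to.

\begin{theorem}\label{thm:lower}
For every $d\geq2j$,
\begin{equation*}
\Red(P,d)\leq2j\log(1/p)\binom{d}{2j}p^{d-2j}.
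\end{equation*}
\end{theorem}

Here $j$ does not depend on $d$. Since also $\sum_xP(x)^2\geq p$, we obtain (\ref{eq:old1}).

\begin{corollary}\label{cor:lower}
$\underline{E}(P)\geq\log(1/\pmin)\geq H_2(P)$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix a mark $c$. Given a source string $x^n$, form $\sigma(x^n)$ by inserting $2j$ copies of $c$ after each $x_i$, $i\geq d$, for which $x_{i-d+1}\cdots x_i$ contains fewer than $2j$ marks. Let $\Enc(s)=\F(\sigma(s))$.

If $s,s'$ are distinct and of equal length, then $\sigma(s)$ and $\sigma(s')$ are not comparable, because the insertions made before the first difference are the same. For $u\in\X^d$, the string $\sigma(su)$ is $\sigma(s)$ followed by a string with at least $2j$ marks: either $u$ has that many, or they are inserted after it. So (\ref{eq:delay}) follows from Theorem \ref{thm:code}(ii).

An insertion at a given time requires at least $d-2j$ of the last $d$ symbols to equal $a$. This has probability at most $\binom d{2j}p^{d-2j}$. Each insertion multiplies the probability of the string by $P(c)^{2j}\geq p^{2j}$. By Theorem \ref{thm:code}(i),
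\begin{align*}
\Expt|\Enc(X^n)|&\leq\Expt\log\frac1{P(\sigma(X^n))}\\
&\leq nH(P)+n\cdot2j\log(1/p)\binom d{2j}p^{d-2j}.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Theorem \ref{thm:lower} is informative only for large $d$. A bound of order $d^2\pmax^d$ that also suits small $d$ is given in \cite[Theorem 2]{SMFZ}, where $\pmax$ is the largest symbol probability. Although we do not need it, (\ref{eq:bins}) quickly gives a bound of that kind: for all $d\geq1$,
\begin{equation*}
\Red(P,d)\leq8\pmax^d\left(d\log(1/\pmax)+2\right).
\end{equation*}
Run an ordinary arithmetic encoder. Whenever the interval at time $n+d$ is not inside a bin of the interval $I$ at time $n$, shrink it to its own largest bin, much as carryless range coders do. This enforces (\ref{eq:delay}) and costs at most two bits. Shrinking is needed at time $n+d$ only if none took place since $I$ was fixed, and the $d$ new symbols select a cell of $I$ that is not inside a bin. Such a cell has length at most $\lambda=\pmax^d|I|$, so its points are within $\lambda$ of an end of their bins. Given $I$, the probability of shrinking is therefore at most $|I|^{-1}\sum_B\min(|B|,2\lambda)\leq4\pmax^d(d\log(1/\pmax)+2)$. (This is (\ref{eq:bins}) if $2\lambda\leq|I|$, and is trivial otherwise.)
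\end{remark}

\section{An Upper Bound for $\overline{E}(P)$}\label{sec:upper}
The next theorem implies (\ref{eq:old2}), since $2K/(K-1)\leq4$.

\begin{theorem}\label{thm:upper}
For almost all sources $P$,
\begin{equation*}
\overline{E}(P)\leq\frac{2K}{K-1}\log\frac1{\pmin}.
\end{equation*}
\end{theorem}

\subsection{Proof Outline}
If $r(s)$ is small, then no continuation of $s$ by $d+1$ symbols can be given a very long codeword. The sets $U(s)$ and $U(sx)$ are then unions of $O(p^{-d})$ cells of a common binary grid. So $\mu(sx)/\mu(s)$ is a fraction with a small denominator, and it must also be close to $P(x)$.

\subsection{Proof of Theorem \ref{thm:upper}}
Fix a $d$-delay-constrained encoder, and let $M=2p^{-(d+1)}$.

\begin{lemma}\label{lem:rational}
If $\sqrt{r(s)}\leq1/M$, then there are integers $\ell\geq0$, $1\leq N\leq M$ and $N_x\geq1$ such that, for all $x\in\X$,
\begin{equation*}
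\mu(s)=\frac{N}{2^{\ell}},\quad\mu(sx)=\frac{N_x}{2^{\ell}},\quad\left|P(x)-\frac{N_x}N\right|\leq\sqrt{r(s)}.
\end{equation*}
\end{lemma}
\begin{proof}
Give the missing mass of $Q_s$ to a dummy outcome of $P$-probability zero. Pinsker's inequality \cite{CT} then yields
\begin{equation}\label{eq:pinsker}
Q_s(A)\geq P(A)-\sqrt{r(s)}\qquad\text{for all }A\subseteq\X^{d+1}.
\end{equation}
Choose $u\in\X^{d+1}$ to maximize $|\Enc(su)|$, and let $\ell$ be the maximum. The sets $U(s)$ and $U(sx)$ are unions of binary intervals whose names have at most $\ell$ bits. Hence $N=2^\ell\mu(s)$ and $N_x=2^\ell\mu(sx)$ are positive integers. Since $U(su)\subseteq\bi{\Enc(su)}$, (\ref{eq:pinsker}) gives
\begin{equation*}
\frac1N=\frac{2^{-\ell}}{\mu(s)}\geq Q_s(u)\geq p^{d+1}-\frac1M=\frac1M.
\end{equation*}
Let $A_x$ be the set of strings in $\X^{d+1}$ that begin with $x$. Then $N_x/N\geq Q_s(A_x)$ for every $x$, and $\sum_xN_x\leq N$. Thus
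\begin{equation*}
Q_s(A_x)\leq N_x/N\leq1-Q_s(\X^{d+1}\setminus A_x).
\end{equation*}
Apply (\ref{eq:pinsker}) to $A_x$ and to its complement.
\end{proof}

Fix $\tau>K/(K-1)$. For each $N$, consider the sources all of whose probabilities are within $N^{-\tau}$ of a multiple of $1/N$. The simplex has dimension $K-1$, so these form a set of measure $O(N^{-(\tau-1)(K-1)})$, which is summable in $N$. By the Borel--Cantelli lemma, almost every $P$ belongs to only finitely many of these sets. Almost every $P$ also has $p>0$ and an irrational probability. For such a $P$ there is $\gamma\in(0,1]$ with
\begin{equation*}
\max_x|P(x)-N_x/N|\geq\gamma N^{-\tau}
\end{equation*}
for all integers $N\geq1$ and $N_x$.

It follows that $\sqrt{r(s)}\geq\gamma M^{-\tau}$ for every $s$: either $\sqrt{r(s)}>1/M$, or Lemma \ref{lem:rational} applies. The constant $\gamma$ depends on neither $d$ nor the encoder, so Lemma \ref{lem:avg} gives
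\begin{equation*}
\Red(P,d)\geq\frac{\gamma^2M^{-2\tau}}{d+1}.
\end{equation*}
Hence $\overline{E}(P)\leq2\tau\log(1/p)$. Let $\tau$ decrease to $K/(K-1)$ along a sequence. \qed

\subsection{A Supplement: All Non-Dyadic Sources}\label{sec:all}
The proof of (\ref{eq:old1})--(\ref{eq:new}) is complete. We add one more consequence of Lemma \ref{lem:rational}. A source is \textit{dyadic} if all its probabilities are integer powers of two, in which case a prefix code has zero redundancy and zero delay.

\begin{theorem}\label{thm:all}
If $P$ is not dyadic, then $\Red(P,d)=\Omega(d^{-3}p^{4d})$. In particular, $\overline{E}(P)\leq4\log(1/\pmin)$.
\end{theorem}

We use the Kolmogorov--Rogozin inequality \cite{Rog} in the following form. There is an absolute constant $C\geq1$ such that, if $L$ i.i.d.\ integer random variables take no value with probability above $1-p$, then their sum takes no value with probability above $C/\sqrt{pL}$.

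\begin{proof}
Fix a $d$-delay-constrained encoder, and call $s$ \textit{good} if $\sqrt{r(s)}<1/(2M^2)$. Let $L=\lceil4C^2(2\log M+1)^2/p\rceil=O(d^2)$. We claim that, once $d$ exceeds a threshold depending only on $P$, the strings $X^k,\ldots,X^{k+L}$ are all good with probability at most $1/2$, for every $k$. We may assume that some string is good. Distinct fractions with denominators at most $M$ differ by at least $1/M^2$. So by Lemma \ref{lem:rational}, the ratio $q(x)=\mu(sx)/\mu(s)$ is the same for all good $s$. As $P$ is not dyadic and $d$ is large, some $q(x)$ is not a power of two. Hence there is an odd prime whose valuation $\nu$ has $\nu(q(x))\neq0$ for some $x$. For good $s$, Lemma \ref{lem:rational} also gives $0\leq\nu(\mu(s))\leq\log M$. If $X^k,\ldots,X^{k+L}$ are all good, then
\begin{equation*}
\Big|\sum_{i=1}^L\nu(q(X_{k+i}))\Big|=\big|\nu(\mu(X^{k+L}))-\nu(\mu(X^k))\big|\leq\log M.
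\end{equation*}
If $\nu(q(\cdot))$ is constant, this is impossible because $L>\log M$. Otherwise it has probability at most $(2\log M+1)C/\sqrt{pL}\leq1/2$. This proves the claim. Consequently $\sum_{i=k}^{k+L}\Expt\,r(X^i)\geq1/(8M^4)$ for every $k$, and Lemma \ref{lem:avg} gives $\underline{\Red}^\Enc\geq1/(8M^4(L+1)(d+1))$.
\end{proof}

\section{Conclusions}\label{sec:conc}
Both bounds of \cite{SMFZ} can be traced to one quantity, the probability $\pmin^d$ of the rarest string of length $d$. Up to a polynomial factor, it is the frequency with which the packed arithmetic code needs padding. Its reciprocal is, up to a constant, the number of grid cells available to any good encoder. For every non-dyadic source with $\pmin>0$, the redundancy--delay exponents therefore lie between $\log(1/\pmin)$ and $4\log(1/\pmin)$.

We have not determined their exact values, nor whether they coincide. For almost all sources on a large alphabet, the remaining gap is a factor close to two, which corresponds to the square in Pinsker's inequality. The number $j$ of marks per phrase is also large, and it would be useful to know how far it can be reduced.

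\appendix

\begin{proof}[Proof of Lemma \ref{lem:model}]
If (\ref{eq:delay}) fails, then, say, $\Enc(su)\preceq\Enc(s'u')$ although $s\not\preceq s'u'$, which violates the delay constraint. Conversely, suppose that $\Enc(su)\preceq\Enc(t)$ with $u\in\X^d$ and $s\not\preceq t$. Since $K\geq2$, some extension $t'$ of $t$ begins with $s'u'$, where $s'\neq s$, $|s'|=|s|$ and $|u'|=d$. Both $\Enc(su)$ and $\Enc(s'u')$ are prefixes of $\Enc(t')$, so (\ref{eq:delay}) fails.

Now assume (\ref{eq:delay}), and let $\Enc'(s)$ be the longest common prefix of $\{\Enc(su):u\in\X^{d+1}\}$. Then $\Enc(s)\preceq\Enc'(s)\preceq\Enc(su)$ for these $u$, and $\Enc'$ inherits (\ref{eq:delay}). Let $b$ be the longest common prefix of $\{\Enc'(sx):x\in\X\}$, or equivalently of $\{\Enc(sv):v\in\X^{d+2}\}$. It extends $\Enc'(s)$ and is comparable with every $\Enc(su)$, $u\in\X^{d+1}$. If $\Enc(su)\preceq b$ for some such $u$, then $\Enc(su)$ is comparable with $\Enc(su')$ for all $u'\in\X^{d+1}$. This contradicts (\ref{eq:delay}) when $u$ and $u'$ begin with different symbols. So $b$ is a prefix of every $\Enc(su)$, and $b=\Enc'(s)$.
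\end{proof}

\begin{proof}[Proof of (\ref{eq:old1}) when some symbols have probability zero]
Call such symbols \textit{null}. The delay constraint must also hold for strings that contain them. If $P$ is a point mass, then $H_2(P)=0$ and a fixed-length code proves (\ref{eq:old1}). Otherwise let $p$ be the least positive probability, and carry out Sections \ref{sec:code} and \ref{sec:lower} on the support of $P$, with one change. Apply Lemma \ref{lem:pack} only to the leftmost fraction $1-\varepsilon$ of each $I(w_1\cdots w_k)$. In the remainder, reserve disjoint binary intervals, one for each of the countably many pairs $(v,z)$ of an incomplete (possibly empty) phrase $v$ and a null symbol $z$.

If the first null symbol $z$ arrives when the padded input is $w_1\cdots w_kv$, extend the output to the name of the interval reserved for $(v,z)$. From then on, use a fixed-length code. The reserved interval lies in $I(w_1\cdots w_k)$ and is disjoint from all other intervals allocated there. It therefore identifies the whole input up to and including $z$, and (\ref{eq:delay}) continues to hold. The change costs $\log\frac1{1-\varepsilon}$ bits per phrase, and at most three phrases are completed per source symbol. Since $\varepsilon>0$ is arbitrary, Theorem \ref{thm:lower} holds with this $p$, and $\underline{E}(P)\geq\log(1/p)\geq H_2(P)$.
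\end{proof}

\end{document}
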